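# Smooth interfaces and convergence to travelling waves in the Fisher–Kolmogorov equation with a non-Lipschitzian reaction term in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bistable reaction term that is not Lipschitzian at its stable zeros may produce a travelling wave of finite width. We prove that, whenever this happens and the reaction is continuous and one-sided Lipschitzian, the same structure develops in every invading solution in $\mathbb R^N$. After a finite time the set $\{0<u<1\}$ is a shell bounded by two $C^\infty$ hypersurfaces. The solution and both interfaces converge to those of the wave, with a logarithmic delay and a shift depending on the direction. The main step is a local theorem: flat free boundaries of $u_t=\Delta u-g(u)$ are smooth in space and time. Apart from monotonicity up to a linear term, the absorption $g$ has to satisfy only the Osgood-type condition that allows a free boundary to exist.

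**Running head:** Smooth interfaces in the FKPP equation

**Keywords:** Fisher–Kolmogorov equation, nonsmooth reaction function, travelling waves, free boundary regularity, long-time behavior

**Mathematics Subject Classification:** Primary 35K57, 35R35; Secondary 35B40, 35C07, 35Q92.

## 1 Introduction

This article deals with the Cauchy problem
$$u_t-\Delta u=f(u)\quad\text{in }\mathbb R^N\times(0,\infty),\qquad u(\cdot,0)=u_0,\quad 0\le u_0\le1. \tag{1.1}$$
In population genetics $u$ is the frequency of an allele. We consider the heterozygote inferior case of Aronson and Weinberger [3]: $f$ is bistable with zeros $0<s_0<1$, and $\int_0^1f<0$. There is a unique speed $c>0$ and a unique profile $U$ such that
$$U''+cU'+f(U)=0,\qquad U(-\infty)=0,\quad U(0)=s_0,\quad U(+\infty)=1. \tag{1.2}$$

For smooth $f$ the long-time behavior is well understood. Fife and McLeod [7] proved convergence to the wave for $N=1$. For $N\ge2$, after work of Jones [10], Uchiyama [18], Yagisita [20] and Roussier [16], Roquejoffre and Roussier-Michon [15] proved convergence with a logarithmic delay and a Lipschitz angular shift.

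Drábek and Takáč [6] studied reactions that are not Lipschitzian at $0$ and $1$. The wave may then have *finite width*: $U=0$ on $(-\infty,z_0]$ and $U=1$ on $[z_1,\infty)$, so that two pure populations are separated by a bounded hybrid zone. For $N=1$ they proved uniform convergence to this wave, under Hölder and secant conditions on $f$. Giletti and Kim [8] treated discontinuous reactions on the line.

Uniform convergence does not describe the sharp edges that distinguish these waves from the classical ones. We determine the edges of the solution, in habitats of any dimension. Put
$$\rho(t)=ct-\frac{N-1}{c}\log t .$$
Hypotheses **(H1)**–**(H3)** are stated in §2.1. They say that $f$ is continuous, bistable and one-sided Lipschitzian, and that the wave has finite width.

**Theorem 1.1** (Convergence with smooth interfaces.) *Let $N\ge1$ and assume **(H1)**–**(H3)**. Suppose that $\operatorname{ess\,liminf}_{|x|\to\infty}u_0>s_0$ and that $u(\cdot,t)\to0$ locally uniformly as $t\to\infty$. Then there are a Lipschitz function $\zeta$ on $\mathbb S^{N-1}$, a time $T$, and functions $R_0<R_1$ in $C^\infty(\mathbb S^{N-1}\times[T,\infty))$ with the following properties, where $\theta=x/|x|$.*

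(a) *$\sup_x\big|u(x,t)-U(|x|-\rho(t)+\zeta(\theta))\big|\to0$ as $t\to\infty$.*

(b) *For $t\ge T$ we have $\{u=0\}=\{|x|\le R_0(\theta,t)\}$ and $\{u=1\}=\{|x|\ge R_1(\theta,t)\}$.*

(c) *Uniformly in $\theta$, $R_i(\theta,t)-\rho(t)+\zeta(\theta)\to z_i$ for $i=0,1$. The normal velocity of each interface tends to $c$, and its second fundamental form tends to zero with all derivatives.*

The assumption $u\to0$ says that invasion takes place. It holds if $u_0\le s'<s_0$ on a sufficiently large ball (Remark 4.3).

The difficulty lies in Parts (b) and (c), since $f$ has no differentiability and no prescribed asymptotic form. They rest on the next theorem. We write $x=(y,\xi)\in\mathbb R^{N-1}\times\mathbb R$ and $\omega=(y,t)$, and $|\omega|$ is the maximum norm. Hypothesis **(G)** of §2.3 asks that $g$ be continuous, positive away from $0$, and nondecreasing up to a linear term, and that a one-dimensional solution $V$ with an edge at $0$ exist.

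**Theorem 1.2** (Flat interfaces are smooth.) *Assume **(G)**. There is $\varepsilon_*>0$ with the following property. Let $u$ solve*
$$u_t=\Delta u+c\,u_\xi-g(u),\qquad 0\le u\le V(2\varrho),\qquad\text{in }\{|\omega|<2,\ |\xi|<\varrho\}, \tag{1.3}$$
*and let $\varepsilon=\sup|u-V(\xi)|\le\varepsilon_*$. Then there is a $C^\infty$ function $\Gamma$ such that*
$$\{u>0\}=\{\xi>\Gamma(\omega)\}\qquad\text{in }\{|\omega|<\tfrac12,\ |\xi|<\tfrac\varrho2\}.$$
*For every $n$, $\|\Gamma\|_{C^n}\to0$ as $\varepsilon\to0$, uniformly in $u$.*

For $c=0$ the profile $V$ exists exactly when $\int_0 G(s)^{-1/2}\,ds<\infty$, where $G(s)=\int_0^sg$. If this integral diverges and $g$ is monotone, the strong maximum principle excludes stationary free boundaries [13]. So the growth condition on $g$ is optimal. It admits $g(s)=s|\log s|^p$ for every $p>2$, and every continuous nondecreasing $g\ge s^\alpha$ with $\alpha<1$ and $g(0)=0$, however irregular.

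The existing regularity theory relies on exact or approximate scale invariance. For powers $g(s)=s^\alpha$, see Alt and Phillips [2] and Restrepo and Ros-Oton [14] in the stationary case, and Weiss [19] and Choe and Weiss [5] in the parabolic case. The closest result is due to Allen, Kriventsov and Shahgholian [1]; see also Caffarelli, Farah and Restrepo [4]. In [1], flat free boundaries of minimizers of the stationary problem are shown to be smooth. There $g$ lies between two powers and satisfies, among other conditions, $\frac23<\gamma_1\le sg(s)/G(s)\le\gamma_2<2$. That theorem allows singular $g$ and is uniform under rescaling. Theorem 1.2 has neither feature, but it is parabolic and needs no such bounds.

We do not blow up the free boundary. We descend to it through levels of $u$ chosen according to $g$. Below each level we construct an exact smooth solution, using the hodograph transform [11] and an energy estimate that is uniform over all increasing weights. This solution approximates $u$ with an exponentially small error, while the passage to the next level loses only a power. The balance between these two effects is as in Nash–Moser iteration.

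Section 2 collects the properties of the wave. Theorem 1.2 is proved in Section 3 and Theorem 1.1 in Section 4, where we also treat the front-like data of [6].

## 2 Travelling Waves of Finite Width

### 2.1 Hypotheses on the Reaction Term

**(H1)** $f\in C([0,1])$, $f(0)=f(s_0)=f(1)=0$, $f<0$ on $(0,s_0)$, $f>0$ on $(s_0,1)$, and $\int_0^1f<0$.

**(H2)** There is $L\ge0$ such that $f(s')-f(s)\le L(s'-s)$ for $s<s'$.

We set $f(s)=\sqrt{-s}$ for $s<0$ and $f(s)=-\sqrt{s-1}$ for $s>1$. This preserves **(H2)**.

By [6, Proposition 2.3], under **(H1)** problem (1.2) has a $C^2$ solution for exactly one $c$. This $c$ is positive and $U$ is unique. Moreover, $U'>0$ on an interval $(z_0,z_1)$, with $U=0$ to its left and $U=1$ to its right.

**(H3)** $-\infty<z_0<z_1<+\infty$.

**Remark 2.1.** Let $G_0(s)=-\int_0^sf$ and $G_1(s)=\int_s^1f$. Then **(H3)** is equivalent to
$$\int_0G_0^{-1/2}\,ds<\infty\qquad\text{and}\qquad\int^1G_1^{-1/2}\,ds<\infty .$$
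Indeed, regard $p=U'$ as a function of $s=U$. Then $z_1-z_0=\int_0^1ds/p$ and
$$p^2=2G_0-2c\int_0^sp=2G_1+2c\int_s^1p .$$
Near $0$ we have $p^2\le2G_0$. If the first integral converges, then $s=o(\sqrt{G_0})$, so also $p^2\ge G_0$. Near $1$ we have $p^2\ge2G_1$, and $p$ decreases. If $z_1<\infty$, then $1-s=o(p)$, so also $p^2\le4G_1$.

### 2.2 Solutions and Weak Comparison

Solutions, subsolutions and supersolutions are bounded and belong locally to $W^{2,1}_p$ for all $p<\infty$. A mild solution of (1.1) is obtained by mollifying $f$ and passing to the limit with interior $L^p$ estimates.

Let $v_1$ be a subsolution and $v_2$ a supersolution. By Kato's inequality and **(H2)**, $W=(v_1-v_2)^+$ satisfies $W_t-\Delta W\le LW$. Hence the weak comparison principle holds in $\mathbb R^N$, in half-spaces, and in bounded open subsets of space-time. In particular, the solution of (1.1) is unique and $0\le u\le1$. The same principle holds for (1.3). A strong comparison principle is not available.

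### 2.3 The Profile near an Edge

In this paragraph and in Section 3, $c$ is any real number.

**(G)** $V\in C^2((-\infty,2\varrho])$ vanishes for $z\le0$, has $V'>0$ on $(0,2\varrho]$, and solves $V''+cV'=g(V)$. The function $g$ is continuous on $[0,V(2\varrho)]$, $g(0)=0$, $g(s)>0$ for $s>0$, and $g(s)+Ls$ is nondecreasing.

Under **(H1)**–**(H3)**, this holds for small $\varrho$ at both edges of the wave:

- at $z_0$, with $V(z)=U(z_0+z)$ and $g=-f$;
- at $z_1$, with $V(z)=1-U(z_1-z)$, $g(s)=f(1-s)$, and $c$ replaced by $-c$.

Integrating $(e^{cz}V')'=e^{cz}g(V)$ gives $V'\le Cz(g(V)+LV)$ and $V\le Cz^2(g(V)+LV)$. Therefore, for small $z>0$,
$$V\le Cz^2g(V),\qquad V'\le Czg(V),\qquad \tfrac12g(V)\le V''\le2g(V). \tag{2.1}$$
It follows that $g(s)/s\to\infty$ as $s\to0$, and that $g(V(z))\le2g(V(z'))$ for small $z\le z'$. Define
$$m=e^{cz}(V')^2,\qquad \beta=\frac{m'}m=\frac{2g(V)}{V'}-c .$$
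Then $m(0)=0$, $\beta$ is continuous for $z>0$, and $\beta(0+)=+\infty$. Thus $m$ increases near $0$.

**Lemma 2.2** (Regular levels.) *For small $\ell>0$, let $e=e(\ell)$ be the least $z>0$ with $\beta(z)=1/\ell$. Then $e(\ell)\to0$ as $\ell\to0$, $e\ge\ell/4$, and $\beta\ge1/\ell$ on $(0,e]$. On $[e-\ell/8,e]$ we have*
$$\tfrac12V'(e)\le V'\le V'(e),\qquad g(V)\le 2V'(e)/\ell,\qquad\beta\le9/\ell .$$

*Proof.* The limit of $e(\ell)$ and the lower bound on $\beta$ follow from $\beta(0+)=\infty$ and continuity. We have $g(V(e))=\frac12(\ell^{-1}+c)V'(e)\le V'(e)/\ell$. Hence $g(V)\le2V'(e)/\ell$ and $0<V''\le4V'(e)/\ell$ on $(0,e]$. Integration gives the bounds on $V'$, and $V'(0)=0$ gives $e\ge\ell/4$. Finally, $\beta\le8/\ell+|c|$ on $[e-\ell/8,e]$. ∎

**Lemma 2.3** (Small solutions vanish.) *There is $K$ with the following property. If $0<r\le1$ and a nonnegative solution of the equation in (1.3) is at most $V(r^2/K)$ on $\{|x-x_0|^2+t_0-t\le r^2,\ t\le t_0\}$, then it vanishes at $(x_0,t_0)$.*

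*Proof.* By (2.1), $V\big((|x-x_0|^2+t_0-t)/K\big)$ is a supersolution on this set when $K$ is large. ∎

## 3 Regularity of Flat Interfaces

Throughout this section we assume **(G)**. We first derive the equation for the level sets and solve it in a thin layer next to the free boundary. These solutions then serve to approximate $u$.

### 3.1 The Equation for the Level Sets

Let $X(z,\omega)=z+w(z,\omega)$ with $X_z>0$. We say that $X$ *describes* the function $v$ given by $v(y,X(z,\omega),t)=V(z)$. Write $\nabla=\nabla_y$ and $D=(\partial_z,\nabla)$, and let $\partial$ denote derivatives in $\omega$, including $t$. Set
$$P=\frac12\Big(1-\frac{1+|\nabla w|^2}{X_z^2}\Big),\qquad Q=\frac{\nabla w}{X_z},\qquad R=\frac{w_t}{X_z}+c\Big(P+\frac1{X_z}-1\Big).$$

If $v=V(\varphi)$, then $\varphi_t=-w_t/X_z$, $\varphi_\xi=1/X_z$, $|\nabla_x\varphi|^2=1-2P$ and $\Delta\varphi=-P_z-\operatorname{div}_yQ$. Consequently,
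$$v_t-\Delta v-cv_\xi+g(v)=-V'(z)\,\mathcal M[X],\qquad \mathcal M[X]:=R-\operatorname{div}_yQ-P_z-\beta P. \tag{3.1}$$
With $J(Dw)=(P,Q)$, the equation $\mathcal M[X]=0$ reads
$$m^{-1}\operatorname{div}_{z,y}\big(mJ(Dw)\big)=R. \tag{3.2}$$
Here $J(0)=0$, $J'(0)=I$, and the second term of $R$ is $O(|Dw|^2)$.

Let $\mathbb T=(\mathbb R/4\mathbb Z)^N$ be a torus in the variable $\omega$, and let $\|\cdot\|_n$ be the norm of $H^n(\mathbb T)$. Fix a small $\delta>0$, depending only on $N$ and $c$. Take $d\le1$ so small that $m$ increases on $(0,d]$. A $C^2$ solution $w$ of (3.2) on $(0,d]\times\mathbb T$ is called *admissible* if
$$\sup_z\big(\|w(z)\|_{C^2(\mathbb T)}+\|w_z(z)\|_{C^1(\mathbb T)}\big)\le\delta. \tag{3.3}$$
Such a $w$ extends continuously to $z=0$. With $S=R-\operatorname{div}_yQ=O(\delta)$, we have
$$P(z)=\frac1{m(z)}\int_0^zmS\,ds. \tag{3.4}$$
Hence $|P|\le C\delta z$. An integration by parts gives $\int_0^d\beta\|P\|_\infty\,dz\le C\delta d$. Now $P_z=S-\beta P$, and $w_z$ is a smooth function of $(P,\nabla w)$. Therefore
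$$|w_{zz}|\le C\delta(1+\beta z),\qquad\int_0^d\|w_{zz}\|_\infty\,dz\le C\delta d. \tag{3.5}$$

### 3.2 Existence of Smooth Solutions in a Thin Layer

The constants in this paragraph do not depend on the nondecreasing weight $m$. For $0<a<d$, put
$$\gamma_a(z)=m(z)\int_{\max\{z,a\}}^d\frac{ds}{m(s)}\le d .$$
For a function $W$ define
$$\mathcal A_n(W)=\sup_z\|W(z)\|_n,\qquad\mathcal B_n(W)^2=\sup_a\int_0^d\gamma_a\|DW\|_n^2\,dz .$$

**Lemma 3.1** (Energy estimate.) *Let the matrix $A$ and the function $\vartheta$ satisfy $|A-I|\le\frac12$, $|\partial A|+|\vartheta_t|\le C$ and $\int_0^d\|A_z\|_\infty dz\le Cd$. Let $W$ be a solution of*
$$m^{-1}\operatorname{div}_{z,y}\big(m(A\,DW+E)\big)=\vartheta W_t+H$$
*with $W$ and $DW$ bounded, and suppose that the $z$-component of $m(A\,DW+E)$ vanishes at $z=0$. If $d$ is small, then*
$$\mathcal A_0^2+\mathcal B_0^2\le C\Big[\|W(d)\|_0^2+\Big(\int_0^d\|E\|_0\Big)^2+\sup_a\int_0^d\gamma_a\|E\|_0^2+\sup_a\Big(\int_0^d\gamma_a\|H\|_0\Big)^2\Big].$$

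*Proof.* Multiply by $\gamma_aW$ and integrate. The function $\gamma_a/m$ vanishes at $z=d$ and has derivative $-\mathbf 1_{\{z>a\}}/m$. With superscripts denoting components, we obtain
$$\iint\gamma_a(A\,DW+E)\cdot DW-\int_a^d\!\!\int_{\mathbb T}(A\,DW+E)^zW=-\iint\gamma_a(\vartheta W_t+H)W .$$
In the second term the weight has disappeared. Its principal part is
$$-\int_a^d\!\!\int_{\mathbb T}(A\,DW)^zW=\frac12\int_{\mathbb T}A^{zz}W^2\Big|_{z=d}^{z=a}+\frac12\int_a^d\!\!\int_{\mathbb T}\big(\partial_zA^{zz}+\operatorname{div}_yA^{zy}\big)W^2 .$$
The last integral is $O(d\mathcal A_0^2)$. So is $\iint\gamma_a\vartheta W_tW=-\frac12\iint\gamma_a\vartheta_tW^2$. Apply Young's inequality to the terms containing $E$ and $H$, and take the supremum over $a$. ∎

**Proposition 3.2** (Solutions in a thin layer.) *Let $n_0=N+8$. There are $\varepsilon_0>0$ and a nonincreasing sequence $d(n)>0$, $n\ge n_0$, such that the following holds for $d\le d(n_0)$.*

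(a) *If $h\in C^\infty(\mathbb T)$ and $\|h\|_{n_0}\le\varepsilon_0$, then there is an admissible solution with $w(d)=h$. It satisfies $\mathcal A_n(w)\le C_n\|h\|_n$ for every $n$ with $d\le d(n)$.*

(b) *Any two admissible solutions satisfy $\mathcal A_0(w-\tilde w)\le C\|w(d)-\tilde w(d)\|_0$.*

*Proof.* We use the Moser inequalities on $\mathbb T$ [17, Chapter 13, §3]. If $\Psi$ is smooth and $\Psi(0)=0$, then $\|\Psi(v)\|_n\le C\|v\|_n$, with $C$ depending on $\|v\|_\infty$. For $|\alpha|\le n$,
$$\|\partial^\alpha(v_1v_2)-v_1\partial^\alpha v_2\|_0\le C\big(\|\partial v_1\|_\infty\|v_2\|_{n-1}+\|v_1\|_n\|v_2\|_\infty\big).$$

*Step 1: an a priori estimate.* Assume for now that $m$ is smooth, positive and nondecreasing on $[0,d]$. Let $w$ be a smooth solution of (3.2) satisfying (3.3), with $w(d)=h$ and $P=0$ at $z=0$. Then (3.4) and (3.5) remain valid. Put $\Lambda=\mathcal A_n(w)+\mathcal B_n(w)$. For $k\le n-1$ we have
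$$\|S\|_k\le C_n\big(\|Dw\|_{k+1}+\|w\|_{k+1}\big),\qquad\|Dw\|_k\le C_n\big(\|P\|_k+\|w\|_{k+1}\big).$$
By (3.4) and Fubini's theorem, $\int_a^d\|P\|_{n-1}\le\int_0^d\gamma_a\|S\|_{n-1}$. Since $\int_0^d\gamma_a\le d^2$, the Cauchy–Schwarz inequality gives
$$\int_0^d\gamma_a\|Dw\|_n\le d\Lambda,\qquad\int_0^d\|Dw\|_{n-1}\le C_nd\Lambda. \tag{3.6}$$
Also, (3.4) implies $\sup_z\|P\|_{n-2}\le\int_0^d\|S\|_{n-2}$. Thus
$$\sup_z\|Dw\|_{n-2}\le C_n\Lambda. \tag{3.7}$$

For $|\alpha|\le n$, the function $W=\partial^\alpha w$ satisfies the hypotheses of Lemma 3.1 with $A=J'(Dw)$ and $\vartheta=1/X_z$. Here
$$\|E\|_0\le C_n\|Dw\|_{n-1},\qquad\|H\|_0\le C_n\big(\|Dw\|_n+\|w\|_n\big).$$
We use (3.6), (3.7) and $\|Dw\|_{n-1}^2\le C\|Dw\|_n\|Dw\|_{n-2}$, and sum over $\alpha$. This gives
$$\Lambda^2\le C_n\|h\|_n^2+C_nd\,\Lambda^2 .$$
So $\Lambda\le C_n\|h\|_n$ if $d\le d(n)$. Take $n=n_0$. By (3.7) and Sobolev's embedding, (3.3) holds with $\delta/2$ in place of $\delta$ when $\varepsilon_0$ is small.

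*Step 2: existence for a smooth positive weight.* Consider the set of $\sigma\in[0,1]$ for which a solution as in Step 1 exists with datum $\sigma h$. It contains $0$.

The linearization at such a solution is a uniformly parabolic, time-periodic problem without zero-order terms. It has a Dirichlet condition at $z=d$ and an oblique condition at $z=0$. By Hopf's maximum principle and Schauder theory, it is invertible in the periodic parabolic Hölder spaces ([9], [12, Chapter IV]). Solutions of class $C^{2+\mu,1+\mu/2}$ are smooth, with bounds, by Schauder estimates. The implicit function theorem and the improved bound $\delta/2$ therefore show that the set is open.

Step 1 and the equation bound $w$ in $C^3$, with a constant that may depend on $m$. So the set is also closed, and it contains $1$.

*Step 3: the given weight.* Approximate $m$ in $C^1_{\rm loc}((0,d])$ by smooth positive nondecreasing weights on $[0,d]$. The bounds of Step 1 are uniform. On each interval $[a,d]$ the equation also bounds $w_{zz}$ in $H^{n_0-3}(\mathbb T)$. A subsequence converges to an admissible solution, which proves (a).

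For (b), apply Lemma 3.1 to $W=w-\tilde w$. Take for $A$ the average of $J'$ on the segment from $D\tilde w$ to $Dw$. Then $E=0$ and $|H|\le C|DW|$. The term containing $H$ is at most $Cd^2\mathcal B_0^2$ and is absorbed. ∎

### 3.3 Descent to the Free Boundary

*Proof of Theorem 1.2.* Put $Z=V^{-1}(u)\ge0$, with $V^{-1}(0)=0$. We consider only points with $|\omega|\le1$ and $|\xi|\le\varrho/2$.

We say that an admissible $X=z+w$ is *$\eta$-close to $u$ on $(d,r)$* if every point with $Z\le d$ and $|\omega|\le r+Z$ satisfies
$$\xi\le X(Z,\omega)+\eta,\qquad\text{and, if }Z>0,\quad\xi\ge X(Z,\omega)-\eta .$$

Choose $\ell_0$ small and define
$$\ell_{j+1}=\ell_j^2,\qquad e_j=e(\ell_j),\qquad d_j=e_j-\frac{\ell_j}{16},\qquad I_j=\Big[e_j-\frac{\ell_j}8,\,e_j\Big],$$
$$\eta_j=\exp(-\ell_j^{-1/8}),\qquad r_0=\tfrac34,\qquad r_{j+1}=r_j-\ell_j^{1/4}-\ell_{j+1}.$$
Set $d_{-1}=e_0$ and $w^{-1}=0$. Since $\beta\le9/\ell_j$ on $I_j$, we have $e_{j+1}<e_j-\ell_j/8$. Hence $I_j\subset(0,d_{j-1}]$ for all $j\ge0$. Moreover $d_j\to0$, $r_j>\frac12$, and we may assume $e_0\le d(2n_0)$.

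We construct admissible solutions $X^j=z+w^j$ on $(0,d_j]\times\mathbb T$ with the following properties.

**(A$_j$)** $X^{j-1}$ is $\eta_j$-close to $u$ on $(d_{j-1},r_j+\ell_j)$.

**(B$_j$)** $X^j$ is $\ell_j$-close to $u$ on $(d_j,r_j)$. For $|\omega|\le r_j+d_j$, the numbers $Z-d_j$ and $\xi-X^j(d_j,\omega)$ have the same sign.

**(C$_j$)** $\sup_{z\le d_j}\|w^j-w^{j-1}\|_n\le C_n\eta_j^{1/2}\ell_j^{-2n}$ whenever $n\ge n_0$ and $d_{j-1}\le d(2n)$.

The constants do not depend on $j$ or $\ell_0$. In particular, for $n=n_0$ the bound in (C$_j$) is at most $\ell_j^2$.

Let $\varepsilon$ be small in terms of $\ell_0$. Then $|Z-\xi^+|\le\eta_0/2$. By Lemma 2.3, $Z=0$ for $\xi\le-\eta_0/2$. This proves (A$_0$). It also shows that on every vertical line $Z$ runs from $0$ at the bottom to a value above $e_0$ at the top.

*Step 1: the level set $\{Z=d_j\}$ is smooth.* Assume (A$_j$), and drop the index $j$ from $\ell,d,e,\eta,r,I$. Let $|\omega|\le r+d+\frac{15}{16}\ell$. Every point over $\omega$ with $Z\in I$ satisfies $|\xi-X^{j-1}(Z,\omega)|\le\eta$. It follows that
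$$\xi=X^{j-1}(z,\omega),\quad|z-d|\le\frac\ell{32}\qquad\Longrightarrow\qquad Z\in I,\quad|Z-z|\le2\eta. \tag{3.8}$$
Indeed, if $Z\notin I$ at this point, then $Z$ takes the value $d-\ell/16$ above it or the value $d+\ell/16$ below it. Both are impossible because $\eta\ll\ell$.

Let $v$ be described by $X^{j-1}$. Fix $\omega^\circ$ with $|\omega^\circ|\le r+d+\ell/2$. Rescale space by $\ell$ and time by $\ell^2$ about the point $(\omega^\circ,X^{j-1}(d,\omega^\circ))$, and consider
$$\frac{u-V(d)}{\ell V'(e)}\qquad\text{and}\qquad\frac{v-V(d)}{\ell V'(e)} .$$
By (3.8) and Lemma 2.2, on a cylinder of fixed small radius both functions are bounded and solve heat equations with bounded drift and bounded right-hand side. So both are bounded in every $W^{2,1}_p$ on a smaller cylinder.

They differ by $O(\eta/\ell)$. By interpolation their spatial gradients are uniformly close. The $\xi$-derivative of the second is at least $\frac14$, so that of the first is at least $\frac18$. Hence $u$ is described there by a function $X=z+w$ with $\mathcal M[X]=0$, whose rescaling is bounded in every $W^{2,1}_p$.

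The rescaled equation has the form $w_t=a(Dw):D^2w+B(z,Dw)$ and is uniformly parabolic. Since $\ell\beta\le9$, the function $B$ and its derivatives in $Dw$ are bounded. The equation is invariant under translations in $\omega$. A difference quotient in $\omega$ therefore solves a linear equation with Hölder continuous leading coefficients and with lower-order coefficients bounded in every $L^p$. Interior estimates [12, Chapter IV] bound $\partial w$ in every $W^{2,1}_p$. By induction they bound every $\partial^\alpha w$. In the original variables,
$$|\partial^\alpha w(d,\omega)|\le C_\alpha\ell^{-2|\alpha|}\qquad\text{for }|\omega|\le r+d+\ell/2. \tag{3.9}$$
The same argument gives (3.9) for $w^{j-1}$ on all of $\mathbb T$, using (3.3) and (3.5).

By (A$_j$), every point over $\omega$ with $Z=d$ lies in the region where we have shown $u_\xi>0$. So $X(d,\omega)$ is the only such point, with $Z<d$ below it and $Z>d$ above it.

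*Step 2: construction of $X^j$.* Take a cut-off function $\chi$ equal to $1$ for $|\omega|\le r+d$, supported in $|\omega|\le r+d+\ell/2$, and satisfying $|\partial^\alpha\chi|\le C_\alpha\ell^{-|\alpha|}$. Put
$$h^j=w^{j-1}(d)+\chi\,\big(w(d)-w^{j-1}(d)\big).$$
Then $|h^j-w^{j-1}(d)|\le\eta$. By (3.9), both $h^j$ and $w^{j-1}(d)$ have $H^n$ norm at most $C_n\ell^{-2n}$. Interpolation and the earlier statements (C$_i$) give
$$\|h^j\|_{n_0}\le\sum_{i<j}\ell_i^2+C\eta^{1/2}\ell^{-2n_0}\le\varepsilon_0 .$$

Let $w^j$ be the solution given by Proposition 3.2 with datum $h^j$. Part (b) gives $\|w^j-w^{j-1}\|_0\le C\eta$ for $z\le d$. If $d_{j-1}\le d(2n)$, Part (a) bounds both functions in $H^{2n}$ by $C_n\ell^{-4n}$. Interpolation yields (C$_j$).

In particular $|w^j-w^{j-1}|\le C\ell^2$. Together with (A$_j$) and the last sentence of Step 1, this gives (B$_j$).

*Step 3: (B$_j$) implies (A$_{j+1}$).* Put $k=\ell^{-1/2}$ and $\phi(s)=2e^s/(1+e^s)$, where $e^s$ is the exponential. Then $\phi(0)=1$, $0<\phi'\le1$, $|\phi''|\le\phi'$ and $\phi(s)\le2e^s$. Define
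$$\Theta(z,\omega)=\ell\sum_{i=1}^N\sum_\pm\phi\big(k(\pm\omega_i-r-z)\big),\qquad\tau=-\Theta_z>0 .$$
We have $\tau\le C\ell^{1/2}$, $|D\Theta|+|\Theta_t|\le C\tau$ and $|D^2\Theta|\le Ck\tau$.

Subtract $\mathcal M[X^j]=0$ from $\mathcal M[X^j\pm\Theta]$. Since $P=w_z+O(|Dw|^2)$, the term $-\beta P$ contributes $\pm\beta\tau(1+O(\delta+\tau))$. The remaining terms are
$$O\big(|D^2\Theta|+|\Theta_t|+(1+|D^2w^j|)\,|D\Theta|\big).$$
Using (3.5) and $\beta\ge1/\ell$ on $(0,d]$, we find
$$\pm\mathcal M[X^j\pm\Theta]\ge\tau\big[\beta(1-C\delta-C\ell^{1/2})-Ck\big]\ge0 .$$

Let $\underline v$ and $\overline v$ be described by $X^j+\Theta$ and $X^j-\Theta$, respectively. Extend them by zero below the level $z=0$. Their gradients vanish on that level, and their second derivatives are bounded because $V'\beta$ is bounded. So they belong to $W^{2,1}_\infty$. By (3.1), $\underline v$ is a subsolution and $\overline v$ is a supersolution.

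Consider the open set
$$\Omega=\{Z<d,\ |\omega|<r+Z,\ |\xi|<\varrho/2\}.$$
By (B$_j$), it lies below the graph of $X^j(d,\cdot)$, so $\underline v$ is defined on it. A boundary point of $\Omega$ is of one of three types.

- If $Z=d$, then $\xi=X^j(d,\omega)$, and so $\underline v\le u$. The point lies above the graph of $(X^j-\Theta)(d,\cdot)$.
- If $|\omega|=r+Z$, then $\Theta(Z,\omega)\ge\ell$. By (B$_j$) we have $\underline v\le u$, and $u\le\overline v$ if $\overline v$ is defined there.
- If $\xi=-\varrho/2$, all three functions vanish.

Comparison gives $\underline v\le u$ in $\Omega$. It also gives $u\le\overline v$ in the part of $\Omega$ below the graph of $(X^j-\Theta)(d,\cdot)$, because $\overline v=V(d)\ge u$ on that graph.

Consequently, throughout $\Omega$,
$$\xi\le(X^j+\Theta)(Z,\omega),\qquad\text{and, if }Z>0,\quad\xi\ge(X^j-\Theta)(Z,\omega).$$
The second inequality is automatic above the graph just mentioned. If $|\omega|\le r-\ell^{1/4}+Z$, then
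$$\Theta(Z,\omega)\le4N\ell\exp(-\ell^{-1/4})\le\eta_{j+1}.$$
Points with $Z=d$ are covered by (B$_j$). This proves (A$_{j+1}$) and completes the induction.

*Step 4: passage to the limit.* Fix $n$. Since $d_j\to0$, Proposition 3.2(a) and (C$_j$) apply for all large $j$. So $w^j(0,\cdot)$ converges in every $H^n(\mathbb T)$ to a function $\Gamma\in C^\infty(\mathbb T)$.

Let $|\omega|<\frac12$. If $Z=0$, then (B$_j$) gives $\xi\le w^j(0,\omega)+\ell_j$, so $\xi\le\Gamma(\omega)$. If $Z>0$, then $Z>d_j$ for large $j$. Hence $\xi>X^j(d_j,\omega)\ge w^j(0,\omega)$, and so $\xi\ge\Gamma(\omega)$. The set $\{Z>0\}$ is open, so this inequality is strict. Thus $\{u>0\}=\{\xi>\Gamma\}$.

As $\varepsilon\to0$ we may let $\ell_0\to0$. Once $e_0\le d(2n)$, we have
$$\|\Gamma\|_n\le C_n\sum_{j\ge0}\eta_j^{1/2}\ell_j^{-2n},$$
and the right-hand side tends to zero with $\ell_0$. ∎

## 4 Long-Time Behavior of Solutions and Interfaces

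We now assume **(H1)**–**(H3)**, and $c>0$ is again the wave speed. The plan for Theorem 1.1(a) follows [15]: radial bounds, angular compactness, identification of limits, and stability. Linearization is unavailable, so we carry out each step by comparison.

### 4.1 Stability of Curved Waves

We adapt the barriers of Fife and McLeod [7]. A weight that is concave near the two edges replaces the secant conditions of [6].

**Lemma 4.1** (Stability.) *There are $\lambda_*,C_*>0$ with the following property. Let $\psi(x,t)$, $t\ge T$, be continuous. Suppose that on the set $\{z_0-2\le\psi\le z_1+2\}$ it is smooth and satisfies*
$$|\psi_t-\Delta\psi+c|+\big||\nabla\psi|^2-1\big|\le b(t),$$
*with $b$ continuous. Let $\eta\ge0$ and $\lambda:=\eta+\int_T^\infty b\le\lambda_*$. If a solution satisfies $u\le U(\psi)+\eta$ at time $T$, then*
$$u\le U(\psi+C_*\lambda)+2q(t)\qquad\text{for }t\ge T.$$
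*Here $0\le q\le C_*\lambda$ and $q(t)\to0$ as $t\to\infty$. If $b=0$, then $q=\eta e^{T-t}$. The symmetric lower bound also holds.*

*Proof.* Choose $\phi\in C^2(\mathbb R)$ with $1\le\phi\le2$, constant on each component of $\mathbb R\setminus[z_0-1,z_1+1]$, and such that $-\phi''-c\phi'\ge2L+3$ on an open neighborhood $O$ of $\{z_0,z_1\}$. A steep concave parabola on a short interval around each edge has this property.

For a large constant $K$, let
$$q'=-q+Kb,\quad q(T)=\eta,\qquad\sigma'=Kq,\quad\sigma(T)=0 .$$
Then $q\le K\lambda$, $q\to0$, and $\sigma\le K^2\lambda\le1$ for small $\lambda_*$. Put $v=U(z)+q\phi(z)$ with $z=\psi+\sigma$. The errors caused by $\psi$ are at most $Cb$ and are dominated by $Kb\phi$. Therefore
$$v_t-\Delta v-f(v)\ge KqU'+\big[f(U)-f(U+q\phi)\big]-q(\phi''+c\phi')-2q-CKq^2 .$$
Take $\lambda_*$ so small that $CKq\le1$. By **(H2)** the bracket is at least $-2Lq$. We distinguish three cases.

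- For $z\in O$, the right-hand side is nonnegative by the choice of $\phi$.
- For $z\in[z_0,z_1]\setminus O$, $U'$ is bounded below, and it suffices to take $K$ large.
- For all other $z$, $U\in\{0,1\}$. The bracket divided by $q$ tends to $+\infty$ as $q\to0$, by (2.1) and our extension of $f$. It suffices to decrease $\lambda_*$.

So $v$ is a supersolution. In the same way, $U(\psi-\sigma)-q\phi(\psi-\sigma)$ is a subsolution. ∎

We apply the lemma to $\psi=|x|-\rho(t)+\sigma(\theta)$, with $\sigma$ smooth on the sphere and $t$ large. Near the origin the barriers do not depend on $x$, so the singularity of $\psi$ there plays no role. On the relevant set, $|x|=ct+O(\log t)$ and
$$\psi_t-\Delta\psi+c=(N-1)\Big(\frac1{ct}-\frac1{|x|}\Big)-\frac{\Delta_\theta\sigma}{|x|^2},\qquad|\nabla\psi|^2-1=\frac{|\nabla_\theta\sigma|^2}{|x|^2}.$$
Thus we may take the integrable function
$$b(t)=C(\sigma)\,t^{-2}\log t. \tag{4.1}$$

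### 4.2 Entire Solutions between Two Waves

**Lemma 4.2** (Rigidity.) *Let $v(z,t)$ solve $v_t=v_{zz}+cv_z+f(v)$ on $\mathbb R^2$. Suppose that $v$ is nondecreasing in $z$ and lies between two translates of $U$. Then $v$ is a translate of $U$.*

*Proof.* After a shift, $0$ is the least $a$ for which $v\le U(\cdot+a)$ on $\mathbb R^2$. Along some sequence $t_n\to-\infty$, the functions $v(\cdot,t_n+\cdot)$ converge to a solution $\hat v\le U$. The convergence is uniform in $z$ and locally uniform in $t$.

Suppose first that $\hat v(\cdot,0)<U$ on $(z_0,z_1)$. Let $\mu=1/(4C_*)$. For small $\kappa>0$ we have
$$\hat v(z,0)\le U(z-\kappa)+\mu\kappa\qquad\text{for all }z .$$
Near and beyond the edges this holds because $U'\le\mu$ there. On the remaining compact interval it holds because the inequality $\hat v<U$ is strict. For large $n$ the same bound holds for $v(\cdot,t_n)$ with $2\mu\kappa$ in place of $\mu\kappa$. Apply Lemma 4.1 with $b=0$ and let $n\to\infty$. We obtain $v\le U(\cdot-\kappa/2)$, contrary to the normalization.

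Hence $\hat v(\cdot,0)$ touches $U$ at a point of $(z_0,z_1)$. Near that point, write $\hat v=U(\varphi)$ and $W=z-\varphi\ge0$. Then
$$W_t-W_{zz}-\Big[c+\frac{U''}{U'}(\varphi)\,(1+\varphi_z)\Big]W_z=0 ,$$
and the drift is locally bounded. By the strong maximum principle for this linear equation, the contact set at $t=0$ is open in $(z_0,z_1)$. It is also closed, so it is the whole interval. Monotonicity gives $\hat v(\cdot,0)=U$ on $\mathbb R$. Thus $v(\cdot,t_n)\to U$ uniformly, and Lemma 4.1 yields $v\equiv U$. ∎

### 4.3 Convergence of Solutions and of Their Interfaces

*Proof of Theorem 1.1.*

*Step 1: the state $1$ is reached at infinity.* Let $|x_n|\to\infty$. Every limit of $u(\cdot+x_n,\cdot)$ is a solution whose initial value is at least a fixed constant $s_1>s_0$. It lies above the solution of $p'=f(p)$, $p(0)=s_1$, which tends to $1$. Applying Lemma 2.3 to $1-u$, in a moving frame, we find $T_0$ and $R_*$ such that
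$$u(x,T_0)=1\qquad\text{for }|x|\ge R_* .$$

We now use reflection to obtain the monotonicity property of Jones [10]. Let $\nu$ be a unit vector and $\lambda\ge R_*$. In the half-space $\{x\cdot\nu>\lambda\}$, $u$ dominates its mirror image at time $T_0$, and hence at all later times. Therefore
$$\nu\cdot\nabla u(x,t)\ge0\qquad\text{whenever }x\cdot\nu\ge R_*,\ t>T_0. \tag{4.2}$$
In polar coordinates, $u_r\ge0$ for $r\ge R_*$, and $|\nabla_\theta u|\le2R_*u_r$ for $r\ge2R_*$.

*Step 2: radial bounds.* Take $t_*$ so large that $\rho(t_*)+z_0>R_*+2$ and that the function (4.1) with $\sigma=0$ satisfies $\int_{t_*}^\infty b\le\lambda_*/2$. Then $u(\cdot,T_0)\ge U(|x|-\rho(t_*))$. Since $u\to0$ locally uniformly, there is $T_1$ with $u(\cdot,T_1)\le U(|x|-\rho(t_*))+\lambda_*/2$.

Apply Lemma 4.1 with time translates of $|x|-\rho(t)$. A time translation changes $\rho$ by a bounded amount. So, uniformly in $x$ as $t\to\infty$,
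$$U(|x|-\rho(t)-C)-o(1)\le u(x,t)\le U(|x|-\rho(t)+C)+o(1). \tag{4.3}$$

*Step 3: local limits.* Let $t_n\to\infty$ and $\theta_n\to\theta$. A subsequence of $u(x+\rho(t_n)\theta_n,t+t_n)$ converges locally uniformly, with its spatial gradient, to an entire solution. By (4.2), the limit is nondecreasing in every direction $\nu$ with $\nu\cdot\theta>0$. It is thus a nondecreasing function of $x\cdot\theta$ alone at each time. By (4.3) and Lemma 4.2, it equals $U(x\cdot\theta-ct+a)$ for some $a$.

Since $U'(0)>0$, for large $t$ the equation $u\big((\rho(t)-\sigma)\theta,t\big)=s_0$ has a unique solution $\sigma=\sigma(\theta,t)$, at which $u_r>0$. This function is bounded by (4.3). It is $2R_*$-Lipschitz in $\theta$ by Step 1. The description of the limits, together with (4.3), gives
$$\sup_x\big|u(x,t)-U(|x|-\rho(t)+\sigma(\theta,t))\big|\to0. \tag{4.4}$$

*Step 4: convergence.* Choose $t_n\to\infty$ such that $\sigma(\cdot,t_n)$ converges uniformly to a Lipschitz function $\zeta$. Given a small $\epsilon>0$, take a smooth $\zeta_\epsilon$ with $|\zeta_\epsilon-\zeta|\le\epsilon$. Apply Lemma 4.1 at time $t_n$ with $\psi=|x|-\rho(t)+\zeta_\epsilon(\theta)$. By (4.1) and (4.4), for large $n$ we may take $\lambda\le C\epsilon$, with $C$ independent of $\epsilon$. Hence
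$$\limsup_{t\to\infty}\,\sup_x\big|u(x,t)-U(|x|-\rho(t)+\zeta(\theta))\big|\le C\epsilon .$$
This proves Part (a).

*Step 5: the interfaces.* Fix $\theta$ and a large time $t_1$. For $y\perp\theta$, put
$$\tilde u(y,\xi,t)=u\big(y+(\xi+ct+\rho(t_1)-\zeta(\theta)+z_0)\theta,\ t_1+t\big).$$
This function solves (1.3) with $g=-f$. By Part (a), it converges to $V(\xi)=U(z_0+\xi)$ on the box in (1.3) as $t_1\to\infty$, uniformly in $\theta$. By Theorem 1.2, its zero set in the smaller box is the subgraph of a $C^\infty$ function $\Gamma(y,t)$, and every $C^n$ norm of $\Gamma$ tends to zero.

By (4.3) and Lemma 2.3, $u=0$ for $|x|\le\rho(t)-C'$ when $t$ is large. Beyond this radius $u$ is nondecreasing along rays. So the zero set on each ray is an interval $[0,R_0(\theta,t)]$, and
$$R_0(\theta,t_1)=\rho(t_1)-\zeta(\theta)+z_0+\Gamma(0,0).$$
The graphs are transversal to the rays, so $R_0$ is smooth by the implicit function theorem. The decay of the derivatives of $\Gamma$ gives the assertions about velocity and curvature.

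The same argument applied to $1-u$ at the edge $z_1$, with $\xi$ reversed, yields $R_1$. This proves Parts (b) and (c). ∎

**Remark 4.3.** Suppose that $u_0\le s'<s_0$ on a ball of radius $M$ about the origin. The compactness argument of Step 1 shows that, for large $M$, there is a time $T_1$ at which $u\le\lambda_*/2$ on $\{|x|\le\rho(t_*)+z_1\}$. The upper barrier of Step 2 then gives $u\to0$ locally uniformly.

We end with the one-dimensional problem of [6].

**Corollary 4.4** (Front-like data.) *Let $N=1$, assume **(H1)**–**(H3)**, and let*
$$\operatorname*{ess\,limsup}_{x\to-\infty}u_0<s_0<\operatorname*{ess\,liminf}_{x\to+\infty}u_0 .$$
*Then $u(x,t)-U(x-ct+\zeta)\to0$ uniformly in $x$, for some $\zeta\in\mathbb R$. For large $t$,*
$$\{u=0\}=(-\infty,x_0(t)],\qquad\{u=1\}=[x_1(t),\infty).$$
*The functions $x_i$ are of class $C^\infty$, and $x_i(t)-ct+\zeta-z_i$ tends to zero with all its derivatives.*

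*Proof.* Step 1, applied at both ends of the line, gives $u(x,T_0)=0$ for $x\le-R_*$ and $u(x,T_0)=1$ for $x\ge R_*$. Hence $u$ lies between two translates of the wave for $t\ge T_0$. Reflection gives $u_x\ge0$ for $x\ge R_*$. Steps 3–5 now apply with $\psi=x-ct$. ∎

## References

1. M. Allen, D. Kriventsov and H. Shahgholian, *The free boundary for semilinear problems with highly oscillating singular terms*, arXiv:2405.10418.
2. H. W. Alt and D. Phillips, *A free boundary problem for semilinear elliptic equations*, J. Reine Angew. Math. **368** (1986), 63–107.
3. D. G. Aronson and H. F. Weinberger, *Multidimensional nonlinear diffusion arising in population genetics*, Adv. Math. **30** (1978), 33–76.
4. L. Caffarelli, A. Farah and D. Restrepo, *On the Grad–Mercier equation and semilinear free boundary problems*, arXiv:2504.12548.
5. H. J. Choe and G. S. Weiss, *A semilinear parabolic equation with free boundary*, Indiana Univ. Math. J. **52** (2003), 19–50.
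6. P. Drábek and P. Takáč, *Convergence to travelling waves in the Fisher–Kolmogorov equation with a non-Lipschitzian reaction term*, arXiv:1605.05506.
7. P. C. Fife and J. B. McLeod, *The approach of solutions of nonlinear diffusion equations to travelling front solutions*, Arch. Rational Mech. Anal. **65** (1977), 335–361.
8. T. Giletti and H.-Y. Kim, *Convergence to a terrace solution in multistable reaction-diffusion equations with discontinuities*, arXiv:2207.14565.
9. P. Hess, *Periodic-Parabolic Boundary Value Problems and Positivity*, Longman, Harlow, 1991.
10. C. K. R. T. Jones, *Asymptotic behaviour of a reaction-diffusion equation in higher space dimensions*, Rocky Mountain J. Math. **13** (1983), 355–364.
11. D. Kinderlehrer and L. Nirenberg, *Regularity in free boundary problems*, Ann. Scuola Norm. Sup. Pisa **4** (1977), 373–391.
12. O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., Providence, 1968.
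13. P. Pucci and J. Serrin, *The Maximum Principle*, Birkhäuser, Basel, 2007.
14. D. Restrepo and X. Ros-Oton, *$C^\infty$ regularity in semilinear free boundary problems*, arXiv:2407.20426.
15. J.-M. Roquejoffre and V. Roussier-Michon, *Sharp large time behaviour in $N$-dimensional reaction-diffusion equations of bistable type*, arXiv:2101.07333.
16. V. Roussier, *Stability of radially symmetric travelling waves in reaction-diffusion equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire **21** (2004), 341–379.
17. M. E. Taylor, *Partial Differential Equations III: Nonlinear Equations*, Springer, New York, 1996.
18. K. Uchiyama, *Asymptotic behavior of solutions of reaction-diffusion equations with varying drift coefficients*, Arch. Rational Mech. Anal. **90** (1985), 291–311.
19. G. S. Weiss, *The free boundary of a thermal wave in a strongly absorbing medium*, J. Differential Equations **160** (2000), 357–388.
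20. H. Yagisita, *Nearly spherically symmetric expanding fronts in a bistable reaction-diffusion equation*, J. Dynam. Differential Equations **13** (2001), 323–353.
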